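\documentclass[reqno,11pt]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\Gc}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\newcommand{\X}{\mathbf X}
\newcommand{\Om}{\mathbf\Omega}
\newcommand{\A}{\mathbb A}
\newcommand{\D}{\mathrm D}
\newcommand{\ja}{\langle a\rangle}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Classification of minimal mass blow-up on star graphs]{Classification of minimal mass blow-up solutions on a nonlinear quantum star graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all minimal mass finite time blow-up solutions of the focusing quintic Schr\"odinger equation on a star graph with a $\delta$ coupling, without any assumption of symmetry or decay. A solution which blows up inside an edge is determined by a pseudo-conformal profile. Blow-up at the vertex is impossible if there are three edges or more, or if the coupling is repulsive. With two edges and an attractive coupling it occurs in exactly two regimes: the known one, of speed $|t|^{-2/3}$, and a new one, of speed $|\log|t||/|t|$. For any number of edges, the radial solution of Genoud, Le Coz and Royer is shown to be unique.
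\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting and main result}

Let $\Gc$ be the star graph made of $N$ half-lines $e_1,\dots,e_N$ joined at a vertex $0$, and let $\gamma\in\R$. When $N=2$ we identify $\Gc$ with $\R$. The mass-critical equation
\begin{equation}\label{nls}
iu_t+u_{xx}-\gamma\delta u+|u|^4u=0
\end{equation}
on $\Gc$ conserves the $L^2$ norm $\|u\|$ and the energy
\[
E(u)=E_0(u)+\tfrac\gamma2|u(0)|^2,\qquad E_0(u)=\tfrac12\|u_x\|^2-\tfrac16\|u\|_{L^6}^6 .
\]
Let $Q(y)=3^{1/4}\sech^{1/2}(2y)$ be the ground state on the line, and put
\[
m=\|Q\|^2=2\|Q'\|^2=\frac{\sqrt3\,\pi}2,\qquad \sigma=\|yQ\|^2=\frac{\pi^2m}{16}.
\]
Genoud, Le Coz and Royer \cite{GLR} showed that solutions are global if $N\ge2$ and $\|u\|^2<m$, or if they are radial (equal on all edges) and $\|u\|^2<Nm/2$. Their main result is the following.

\begin{theorem}[\cite{GLR}; see also \cite{TX} for $N=2$]\label{th:GLR}
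If $\gamma<0$, then for every $E\in\R$ there is a radial solution of \eqref{nls} of energy $E$ with $\|u\|^2=Nm/2$ and $\|u_x(t)\|\sim C_\gamma|t|^{-2/3}$ as $t\to0^-$.
\end{theorem}

This leaves open whether these solutions are unique, and which other solutions blow up at the threshold. We answer both questions. For $N\ge2$, a \emph{minimal mass blow-up solution} is an $H^1$ solution on some interval $[t_0,0)$ with $\|u\|^2=m$ and $\|u_x(t)\|\to\infty$ as $t\to0^-$. For $N=2$ and $\gamma=0$ there are the explicit examples
\[
S_{x_0,\ell,y_0}(t,x)=\frac1{\sqrt{\ell|t|}}\,Q\Big(\frac{x-x_0}{\ell|t|}-y_0\Big)\exp\Big(i\frac{(x-x_0)^2}{4t}-\frac i{\ell^2t}\Big),\qquad \ell>0,\ x_0,y_0\in\R .
\]

\begin{theorem}\label{th:main}
Let $N\ge2$ and $\gamma\in\R$. Up to a constant phase and a permutation of the edges, the minimal mass blow-up solutions of \eqref{nls} are exactly the following.
\begin{itemize}
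\item[(a)] For each $x_0>0$ on $e_1$, $\ell>0$ and $y_0\in\R$, one solution. It is the only solution such that
\begin{equation}\label{interior}
\|u(t)-\chi S_{x_0,\ell,y_0}(t)\|_{H^1}=O(|t|^n)\quad\text{for all }n,
\end{equation}
where $\chi$ is any smooth cut-off with compact support in the open edge, equal to $1$ near $x_0$.
\item[(b)] If $N=2$ and $\gamma=0$, the solutions $S_{0,\ell,y_0}$.
\item[(c)] If $N=2$ and $\gamma<0$, one solution for each energy $E\in\R$, namely that of Theorem~\ref{th:GLR}.
\item[(d)] If $N=2$ and $\gamma<0$, for each energy $E>0$, a family $(u_{E,\kappa})_{\kappa\in\R}$ of distinct solutions. They are asymptotic to a bubble centered on $e_1$ at distance $\sim\sqrt{8E/m}\,|t|$ from the vertex, and
\[
\|u_x(t)\|\sim\frac m{8\sqrt E}\,\frac{|\log|t||}{|t|}\qquad\text{as }t\to0^- .
\]
\end{itemize}
In particular, none of them blows up at the vertex if $N\ge3$ or $\gamma>0$.
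\end{theorem}

\begin{corollary}\label{cor:radial}
Let $N\ge1$. Consider the radial $H^1$ solutions with $\|u\|^2=Nm/2$ which blow up as $t\to0^-$. If $\gamma>0$ there are none. If $\gamma=0$ they equal $e^{i\theta}S_{0,\ell,0}$ on each edge. If $\gamma<0$ there is, up to a constant phase, exactly one for each energy, namely that of Theorem~\ref{th:GLR}.
\end{corollary}

Global solutions, which might concentrate in infinite time, are not considered here.

\subsection{Minimal mass blow-up solutions}

The case $N=2$, $\gamma=0$ of Theorem~\ref{th:main} is Merle's theorem \cite{Me}. Without the pseudo-conformal symmetry, Rapha\"el and Szeftel \cite{RS} proved existence and uniqueness for an inhomogeneous nonlinearity, in a regime of speed $|t|^{-1}$. Le Coz, Martel and Rapha\"el \cite{LMR} constructed slower solutions for a double power nonlinearity, and \cite{GLR,TX} follow their method. These three papers do not address uniqueness. The speed $|\log|t||/|t|$ was found by Martel and Rapha\"el \cite{MR} for several strongly interacting bubbles in $\R^2$, hence above the minimal mass. In (d) it is produced by a single bubble and the vertex.

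\subsection{Star graphs}

The closest work after \cite{GLR} is that of Buratti, Genoud and Georgiev \cite{BGG}. Adapting \cite{BGT}, they construct solutions of type (a) for $N=2$ and $\ell$ large, and note that the construction extends to more edges. They also single out the profiles $S_{x_0,\ell,y_0}$ as a first step toward a classification. Theorem~\ref{th:main} provides this classification. It also shows that the solutions (a)--(c) do not exhaust the list.

\subsection{Main novelty of the proof}

We use no high order approximate solution. At the vertex, the scale and the center of the bubble obey an anisotropic Kepler problem, and (c) and (d) are its two kinds of collision at the origin. They are separated by means of Sundman's monotonicity formula from celestial mechanics \cite{SM}. Two solutions are then compared in the pseudo-conformal frame, where the energy--Morawetz estimate of \cite{RS} loses no power of time. Inside an edge, the main point is that radiation cannot stay trapped between the bubble and the vertex. We also use throughout the Cauchy--Schwarz inequality of Banica \cite{Ba}.

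\subsection{Organization of the paper and notation}

Section~\ref{s:outline} reduces Theorem~\ref{th:main} to five propositions. Section~\ref{s:tools} collects the tools, and Sections~\ref{s:point} to~\ref{s:unique} prove the propositions. Appendix~\ref{s:ode} treats the model dynamical system.

We write $A\approx B$ if $A\lesssim B\lesssim A$, and $A\sim B$ if $A/B\to1$. Constants may depend on the solution. The real inner product of $L^2$ is $(\cdot,\cdot)$, and $f'$ is the real differential of $f(u)=|u|^4u$. We set
\[
e(u)=|u_x|^2-\tfrac13|u|^6,\quad j(u)=\im(\bar uu_x),\quad \|u\|_\lambda^2=\|u\|^2+\lambda^2\|u_x\|^2,\quad \ja=1+|a| .
\]

\section{Outline of the proof}\label{s:outline}

\subsection{Functional setting and Cauchy problem}

The energy space $H^1$ consists of the functions which are $H^1$ on each edge and continuous at $0$. Equation \eqref{nls} means $iu_t=H_\gamma u-f(u)$, where $H_\gamma$ is the selfadjoint operator of the form $\|u_x\|^2+\gamma|u(0)|^2$. Its vertex condition is $\sum_ku_k'(0)=\gamma u(0)$. By \cite[Proposition~2.1]{GLR}, the problem is locally well posed in $H^1$, with the blow-up alternative, and the flow preserves the conditions $xu\in L^2$ and $u\in D(H_\gamma)\cap L^2(x^4dx)$. The identities below are computed for such regular solutions. The resulting estimates extend to $H^1$ solutions by density, on compact time intervals.

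\subsection{The blow-up point}

Let $u$ be a minimal mass blow-up solution, of energy $E$.

\begin{proposition}\label{p:point}
There is $x_0\in\Gc$ such that $\int\operatorname{dist}(x,x_0)^2|u(t)|^2$ is finite and tends to $0$ as $t\to0^-$. If $x_0$ is the vertex, then $N=2$ and $\gamma\le0$.
\end{proposition}

\begin{proposition}\label{p:edge}
If $x_0>0$ lies on $e_1$, then $e^{-i\theta}u$ satisfies \eqref{interior} for some $\theta,\ell,y_0$. For any $x_0,\ell>0$ and $y_0\in\R$, exactly one solution satisfies \eqref{interior}.
\end{proposition}

\subsection{Change of variables and modulation parameters}\label{s:frame}

There remains the case $N=2$, $\gamma<0$, $x_0=0$. By scaling we take $\gamma=-1$. The pseudo-conformal change of variables
\[
u(t,x)=|t|^{-1/2}e^{ix^2/4t}v(\tau,z),\qquad \tau=-1/t,\quad z=x/|t|,
\]
turns \eqref{nls} into $iv_\tau+v_{zz}+\tau^{-1}\delta v+f(v)=0$. A dot denotes $d/d\tau$, and $\D=\tau\,d/d\tau$. For $p=(\theta,\lambda,\zeta,\nu,w)$ put $a=\zeta/\lambda$, $b=\lambda\nu$ and
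\[
G_p\varphi(z)=\lambda^{-1/2}\varphi(y)\,e^{i(\theta+\lambda wy/2+by^2/4)},\qquad y=(z-\zeta)/\lambda .
\]
In Section~\ref{s:mod} we write $v=G_{p(\tau)}Q+\xi$ with $\|\xi\|_\lambda\to0$. The parameters approximately solve the model system
\begin{equation}\label{model}
\dot\lambda=\nu,\quad\dot\zeta=w,\quad\dot\nu=\frac2{\sigma\tau}\partial_\lambda U,\quad\dot w=\frac2{m\tau}\partial_\zeta U,\qquad U=\frac{Q(\zeta/\lambda)^2}\lambda .
\end{equation}
The \emph{model orbit of type I} is $\bar\lambda=c_*\tau^{1/3}$, $\bar\zeta=0$, where $c_*^3=9\sqrt3/\sigma$. For each $\zeta_\infty>0$ we also fix a \emph{model orbit of type II}. It is a solution of \eqref{model}, given by Lemma~\ref{l:orbit}, such that
\begin{equation}\label{typeII}
C_0\tau a^5e^{-2a}\to\tfrac12,\qquad \tau a\nu/\lambda\to-\tfrac12,\qquad|\zeta-\zeta_\infty|+\tau a|w|\lesssim\lambda/a,\qquad a\to\infty,
\end{equation}
where $C_0=8\sqrt3/(\sigma\zeta_\infty^3)$. Thus $a\sim\frac12\log\tau$ and $\lambda\sim2\zeta_\infty/\log\tau$. The deviation of $p$ from a model orbit, denoted by bars, is measured by
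\[
\X=\bar\lambda^{-1}\big(\langle\bar a\rangle(\lambda-\bar\lambda),\ \langle\bar a\rangle\tau(\nu-\bar\nu),\ \langle\bar a\rangle^{1/2}(\zeta-\bar\zeta),\ \langle\bar a\rangle^{1/2}\tau(w-\bar w)\big).
\]
A solution is \emph{of type I} or \emph{II} if $\X\to0$ for a model orbit of that type.

\begin{proposition}\label{p:regimes}
Up to a reflection, $u$ is of type I or II. In the second case $m\zeta_\infty^2=8E$.
\end{proposition}

\begin{proposition}\label{p:I}
Two solutions of type I with the same energy differ by a constant phase.
\end{proposition}

\begin{proposition}\label{p:II}
Fix $\zeta_\infty>0$, and let $\Om$ be given by Lemma~\ref{l:ode}. Each solution of type II satisfies $\X=\kappa\Om+O(\tau^{-3/4})$ for a unique $\kappa\in\R$. Each $\kappa$ is attained by exactly one solution, up to a constant phase.
\end{proposition}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{th:main} and Corollary~\ref{cor:radial}, assuming the propositions]
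If the blow-up point is not the vertex, Proposition~\ref{p:edge} gives (a). Otherwise $N=2$ and $\gamma\le0$. For $\gamma=0$ we get (b) from \cite{Me}. Let $\gamma=-1$. The solution of Theorem~\ref{th:GLR} is even, so it blows up at $0$ and is of type I. Propositions~\ref{p:regimes} and~\ref{p:I} then give (c). Proposition~\ref{p:II} gives (d), because the bubble is centered at $\zeta|t|$ and $\|u_x\|\sim\|Q'\|\tau/\lambda$. The asymptotics in (d) are invariant under the scaling which changes $\gamma$.

Radial solutions with $\|u\|^2=Nm/2$ correspond to even solutions on $\R$ with $\|u\|^2=m$ and coupling $2\gamma/N$. The only even solutions in the list are those in (c), and those in (b) with $y_0=0$.
\end{proof}

\section{Conservation laws and linearized operators}\label{s:tools}

\subsection{Local conservation laws}

Let $\phi$ and $\omega$ be real and continuous on $\Gc$. Let $g$ be real, smooth on each edge, and equal near the vertex to the same linear function $g_x(0)x$ on all edges. Allowing $\gamma$ to depend on time, integration by parts gives
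\begin{align}
\frac d{dt}\int\phi|u|^2&=\int\phi_t|u|^2+2\int\phi_xj(u),\label{mass}\\
\frac d{dt}\int gj(u)&=\int g_tj(u)+2\int g_xe(u)-\frac12\int g_{xxx}|u|^2+\gamma g_x(0)|u(0)|^2.\label{mom}
\end{align}
We need a linear version. For a smooth function $W$ put $\mathcal Q=\frac12\re(\bar\eta f'(W)\eta)$ and
\[
B=\frac12\int\big(|\eta_x|^2-2\mathcal Q-gj(\eta)+\omega|\eta|^2\big)+\frac\gamma2|\eta(0)|^2,\qquad W^\sharp=W_t+gW_x+\tfrac12g_xW-i\omega W .
\]
If $i\eta_t=H_\gamma\eta-f'(W)\eta$, then
\begin{multline}\label{quad}
B_t=-\int g_x(|\eta_x|^2-2\mathcal Q)+\int(\omega_x-\tfrac12g_t)j(\eta)+\int(\tfrac12\omega_t+\tfrac14g_{xxx})|\eta|^2\\
-\int\partial_W\mathcal Q\cdot W^\sharp+\tfrac12(\gamma_t-\gamma g_x(0))|\eta(0)|^2 .
\end{multline}
Indeed, the terms without $W$ are computed as in \eqref{mass}--\eqref{mom}. Since $\mathcal Q$ is gauge invariant, the other terms add up to $-\int\partial_W\mathcal Q\cdot(W_t+gW_x-i\omega W)$, and $\partial_W\mathcal Q\cdot W=4\mathcal Q$.

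We fix a smooth even function $\Phi$, zero on $[-1,1]$, with $\Phi''$ nondecreasing on $\R_+$ and equal to $2$ on $[2,\infty)$. It satisfies $\Phi'^2\le2\Phi\Phi''$, $2\Phi\le y\Phi'$ and $y^2\lesssim1+\Phi$.

\subsection{Linearized operators}

On $\R$ let $L=-\partial_y^2+1-f'(Q)$ and $\Lambda=\frac12+y\partial_y$. There is an even real function $\rho$, with $|\rho|+|\rho'|\lesssim\langle y\rangle^3Q$ and $(Q,\rho)=\sigma/2$, such that
\begin{equation}\label{alg}
L(iQ)=LQ'=0,\quad L\Lambda Q=-2Q,\quad L(iyQ)=-2iQ',\quad L(iy^2Q)=-4i\Lambda Q,\quad L\rho=y^2Q .
\end{equation}
Moreover
\begin{equation}\label{coer}
\|\eta\|_{H^1}^2\lesssim\langle L\eta,\eta\rangle+C\sum_{Z\in\{Q,yQ,y^2Q,i\rho\}}(\eta,Z)^2;
\end{equation}
see \cite{W85,LMR}. Put $\mathcal Z=\{Q,\,y^2Q,\,yQ,\,i\Lambda Q,\,iQ',\,i\rho\}$. By \eqref{alg}, the map $Z\mapsto L(iZ)$ preserves the real span of $\mathcal Z$, and its fourth power vanishes there.

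\subsection{Functions of minimal mass}

We recall two facts on $\R$ \cite{W83,W86}. First,
\begin{equation}\label{GN}
2E_0(u)\ge(1-\|u\|^4/m^2)\|u_x\|^2 .
\end{equation}
Second, a sequence with $\|u_n\|^2\le m$, $\|u_n'\|=\|Q'\|$ and $E_0(u_n)\to0$ tends to $Q$ in $H^1$, up to phases and translations.

\begin{lemma}\label{l:static}
Let $N\ge2$ and $\|u\|^2=m$. Then $E_0(u)\ge0$, and $E_0(u)\gtrsim|u(0)|^2\|u_x\|$ if $N\ge3$. If $E_0(u)/\|u_x\|^2$ is small enough, there are two edges, identified with $\R$, and $\theta,\zeta\in\R$, $\lambda\approx\|u_x\|^{-1}$ such that
\[
\|u-W\|_\lambda^2\lesssim\lambda^2E_0(u),\qquad W=e^{i\theta}\lambda^{-1/2}Q\big((x-\zeta)/\lambda\big).
\]
Here $W=0$ on the other edges and the norm is taken edge by edge.
\end{lemma}

\begin{proof}
Let $e_1,e_2$ carry the largest masses, and let $m'=\sum_{k\ge3}\|u_k\|^2$. For $k\ge3$ we have $\|u_k\|^2\le m/3$. Applying \eqref{GN} on $e_1\cup e_2$ and to the even extensions of these $u_k$ gives
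\[
E_0(u)\gtrsim m'\|u_x\|^2+\sum_{k\ge3}\|u_k'\|^2 .
\]
Since $|u(0)|^2\le2\|u_3\|\|u_3'\|$, the first two claims follow, as does the last one on the edges $e_k$, $k\ge3$.

On $e_1\cup e_2$, the second fact above and the implicit function theorem give $\theta,\zeta,\lambda$ such that the rescaled function is $Q+\eta$, with $\eta$ small in $H^1$ and orthogonal to $yQ$, $y^2Q$, $i\rho$. We have
\[
2(\eta,Q)+\|\eta\|^2=-m',\qquad 2E_0(Q+\eta)-m'=\langle L\eta,\eta\rangle+O(\|\eta\|_{H^1}^3).
\]
As $m'\lesssim\lambda^2E_0(u)$, we conclude with \eqref{coer}.
\end{proof}

Hence, on any set $\Omega$ at distance at least $R$ from $\zeta$,
\begin{equation}\label{tail}
\|u\|_{L^2(\Omega)}^2+\lambda^2\|u_x\|_{L^2(\Omega)}^2+\lambda\|u\|_{L^\infty(\Omega)}^2\lesssim\lambda^2E_0(u)+e^{-2R/\lambda}.
\end{equation}
Also, $E_0(ue^{is\phi})\ge0$ for all real $s$ gives Banica's inequality
\begin{equation}\label{banica}
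\Big|\int\phi_xj(u)\Big|^2\le2E_0(u)\|\phi_xu\|^2 .
\end{equation}

\section{The blow-up point}\label{s:point}

\begin{proof}[Proof of Proposition~\ref{p:point}]
Since $E_0(u)\lesssim1+\|u_x\|$, Lemma~\ref{l:static} applies near $t=0$, with $\lambda\to0$. By \eqref{tail} and the conservation of energy,
\begin{equation}\label{E0}
E_0(u)\lesssim1+\lambda^{-1}e^{-2|\zeta|/\lambda}.
\end{equation}

\emph{Step 1: concentration.} Let $\phi$ be bounded, Lipschitz and constant on $\{|x|\le\epsilon\}$. If $|\zeta|\ge\epsilon/2$, then $E_0(u)$ is bounded. Otherwise $E_0(u)\lesssim\lambda^{-1}$, and the mass in $\{|x|\ge\epsilon\}$ is $O(\lambda)$. In both cases \eqref{mass} and \eqref{banica} give
\[
\Big|\frac d{dt}\int\phi|u|^2\Big|\le C_\epsilon\|\phi_x\|_{L^\infty}.
\]
Taking $\phi=\min(1,(|x|/R-1)_+)$ with $R$ large shows that $\zeta$ is bounded. Since $\int\phi|u|^2=m\phi(\zeta)+o(1)$ converges for every $\phi$, the point $\zeta$ has a limit $x_0$. Let $R_0=|x_0|+1$. Taking $\phi=\min(R,(|x|-R_0)_+)$ and letting $R\to\infty$ gives $\int(|x|-R_0)_+|u|^2\lesssim|t|$.

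\emph{Step 2: the variance.} Let $\phi=\phi(|x|)$ vanish on $[0,R_0]$, with $0\le\phi''\le2$, $\phi''=2$ on $[R_0+1,R]$, $\phi''=0$ beyond $2R$, and $\phi^{(4)}$ bounded uniformly in $R$. Then $\phi'^2\le4\phi$, and $V_\phi=\int\phi|u|^2$ tends to $0$ by Step~1. By \eqref{tail}, $\int_{|x|\ge R_0}|u|^6$ is bounded, so $V_\phi''\ge-C$ by \eqref{mom}. Hence
\[
V_\phi(t_0)\le|t_0||V_\phi'(t_0)|+C\le4|t_0|\|u_x(t_0)\|V_\phi(t_0)^{1/2}+C .
\]
So $V_\phi(t_0)$ is bounded uniformly in $R$, and $V_\phi(t)\lesssim|t|$ by convexity of $V_\phi+Ct^2$. Letting $R\to\infty$ proves the first claim.

\emph{Step 3: the vertex.} Let $x_0=0$ and $V=\|xu\|^2$. Then $V''=16E-4\gamma|u(0)|^2$. This is bounded below, because $|u(0)|^2\le2E/\gamma$ when $\gamma>0$. Since $V\ge0$ and $V\to0$, the derivative $V'$ has a finite limit. Put $\hat u=ue^{-ix^2/4t}$. The function $t^2E(\hat u)=t^2E-\frac t8V'+\frac18V$ tends to $0$ and has derivative $\frac\gamma2t|u(0)|^2$. Therefore
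\begin{equation}\label{pc}
t^2E_0(\hat u)+\frac\gamma2t^2|u(t,0)|^2=t^2E-\frac t8V'+\frac V8=\frac\gamma2\int_t^0|t'||u(t',0)|^2dt' .
\end{equation}
Suppose $\gamma>0$ or $N\ge3$. Then $k(t)=\sup_{[t,0)}|u(\cdot,0)|^2$ is finite; for $N\ge3$ this follows from Lemma~\ref{l:static}. If $\gamma>0$, \eqref{pc} gives $k\le k/2$. If $N\ge3$, it gives $|u(t,0)|^2\|\hat u_x\|\lesssim k(t)$, while $\|\hat u_x\|\to\infty$. In both cases $k=0$ near $t=0$, and then $E_0(\hat u)=0$. By Lemma~\ref{l:static}, $\hat u$ is a soliton on two of the edges. This contradicts $u(t,0)=0$.
\end{proof}

\section{Blow-up inside an edge}\label{s:edge}

In this section we prove Proposition~\ref{p:edge}. Let $x_0>0$ lie on $e_1$, and put $d=\operatorname{dist}(\cdot,x_0)$. By \eqref{E0}, $E_0(u)$ is bounded. Then \eqref{mass} and \eqref{banica} give $\int d^2|u|^2\lesssim t^2$.

\subsection{A monotonicity formula}

Let $R=|t|^{1/2}$ and $\Omega_t=\{d\ge R\}$. Let $\chi_R=\chi_0((x-x_0)/R)$, where $0\le\chi_0\le1$ is a smooth cut-off of $[-1,1]$ supported in $[-2,2]$. With $\chi$ as in \eqref{interior}, set
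\[
g=\frac{\chi(x)}t\int_{x_0}^x\chi_R^2,\qquad\psi=\frac12\int_{x_0}^xg,\qquad\hat u=ue^{-i\psi},\qquad I=E(\hat u),
\]
where $\psi$ is extended by a constant to the other edges. By \eqref{banica}, $E_0(\hat u)$ is bounded. Let $\lambda,\zeta$ now be the parameters of $\hat u$ in Lemma~\ref{l:static}. The bound on $\int d^2|u|^2$ gives $\lambda+|\zeta-x_0|\lesssim|t|$. Thus \eqref{tail} holds for $\hat u$ on $\Omega_t$, with an exponential term which is $O(\lambda^n)$ for all $n$. In particular $E_0(\hat u)\le2I+C_n\lambda^n$.

By \eqref{mass} and \eqref{mom},
\[
I'=-\int g_xe(\hat u)-\frac12\int(g_t+gg_x)j(\hat u)+\frac14\int g_{xxx}|u|^2 .
\]
The functions $g_x-\chi_R^2/t$, $g_t+gg_x$ and $g_{xxx}$ are supported in $\Omega_t$. They are of size $|t|^{-1/2}$, $|t|^{-3/2}$ and $t^{-2}$. Moreover
\[
\int\chi_R^2e(\hat u)=2E_0(\chi_R\hat u)+\int\chi_R\chi_R''|u|^2-\frac13\int(\chi_R^2-\chi_R^6)|u|^6,
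\]
and $E_0(\chi_R\hat u)\gtrsim t^{-2}\int(1-\chi_R^2)|u|^2$ by \eqref{GN}. Estimating the other terms by \eqref{tail}, we get
\begin{equation}\label{mono}
I'\ge c|t|^{-3}\int(1-\chi_R^2)|u|^2-C|t|^{-1/2}I-C_n\lambda^n .
\end{equation}
Since $I$ is bounded, the first term on the right is integrable. If $\chi_1$ is a fixed smooth function vanishing near $x_0$ and equal to $1$ outside a slightly larger interval, then $\|\chi_1u(t)\|$ is Lipschitz by \eqref{mass} and \eqref{tail}. It follows that, for each $\epsilon>0$,
\begin{equation}\label{away}
\|u\|_{L^2(d\ge\epsilon)}=o(|t|),\qquad\|u_x\|_{L^2(d\ge\epsilon)}\lesssim1,\qquad\|u\|_{L^\infty(d\ge\epsilon)}\to0 .
\end{equation}

\subsection{Vanishing of the radiation}

\begin{lemma}\label{l:I}
We have $I(t)\to0$ as $t\to0^-$.
\end{lemma}

\begin{proof}
\emph{Step 1: no trapping.} Let $K=[x_0/4,x_0/2]\subset e_1$. We claim that
\begin{equation}\label{leak}
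\int_t^0\|u_x\|_{L^2(K)}^2=o(|t|).
\end{equation}
The same bound holds on any compact subset of an open edge $e_k$, $k\ge2$. To see this, use \eqref{away} in \eqref{mom}, with a bounded nondecreasing multiplier on $e_k$ which vanishes near $0$.

Put $u^-=u_1-u_2$ and $u^+=\sum_ku_k$, so that $u^-(0)=0$ and $u^+_x(0)=\gamma u(0)$. Let $g_1$ be nonincreasing, equal to $1$ near $0$, supported in $[0,3x_0/4]$, with $g_1'<0$ on $K$. Integrating by parts and bounding the nonlinear terms by \eqref{away}, we find
\[
\frac d{dt}\int g_1\overline{u^-}u^\pm_x=i\,\overline{u^-_x(0)}\,u^\pm_x(0)+2i\int g_1'\overline{u^-_x}u^\pm_x+i\int g_1''\overline{u^-}u^\pm_x+o(1).
\]
With the sign $-$, this gives $\int_t^0|u_x^-(0)|^2\lesssim|t|$. With the sign $+$, since $u(0)\to0$, it then gives $\int_t^0\int g_1'\overline{u^-_x}u^+_x=o(|t|)$. All the terms of this integral which involve an edge other than $e_1$ are $o(|t|)$. This proves \eqref{leak}.

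\emph{Step 2: tightness.} Let $V=\int R_1^2\Phi(x/R_1)|u|^2$ with $R_1>2x_0+1$. By \eqref{mom} and $\Phi'^2\le2\Phi\Phi''$, we have $V'^2\le2V(V''+Ct^2)$, with $V''+Ct^2\ge0$ and $C$ independent of $R_1$. As a function of $\tau=-1/t$, the bounded function $V/t^2$ has second derivative $t^2V''-2tV'+2V\ge-C\tau^{-4}$. Hence $V(t)/t^2\le V(t_1)/t_1^2+Ct_1^2$ for $t_1<t<0$. This is arbitrarily small if we first take $t_1$ close to $0$ and then $R_1$ large. On $\{\epsilon\le d\lesssim R_1\}$ we use \eqref{away}. On $\Omega_t\cap\{d\le\epsilon\}$ we use $\|u\|_{L^2(\Omega_t)}\lesssim|t|$. Altogether
\begin{equation}\label{tight}
\|d\,u\|_{L^2(\Omega_t)}=o(|t|).
\end{equation}

\emph{Step 3.} Let $\phi$ be smooth on each edge, equal to $(x-x_0)^2$ on $e_1\cap\{x\ge x_0/2\}$, and equal to $1+x^2$ on $e_1\cap\{x\le x_0/4\}$ and on the other edges. Put $V_\phi=\int\phi|u|^2$ and $P=t^2E-\frac t8V_\phi'+\frac18V_\phi$. Then $P\to0$, and
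\[
|P'|=\tfrac{|t|}8|16E-V_\phi''|\lesssim|t|\big(\|u_x\|_{L^2(K)}^2+o(1)\big).
\]
By \eqref{leak}, $P=o(t^2)$. The weight $\phi_x^2-4\phi$ is bounded and vanishes near $x_0$, so
\[
E(ue^{-i\phi/4t})=\frac P{t^2}+\frac1{32t^2}\int(\phi_x^2-4\phi)|u|^2\to0 .
\]
Finally, the derivative of $\psi-\phi/4t$ is supported in $\Omega_t$ and is $O(d/|t|)$. Thus $I\to0$ by \eqref{tight}.
\end{proof}

Let $\lambda^*(t)=\sup_{[t,0)}\lambda$. By \eqref{mono} and Lemma~\ref{l:I}, $E_0(\hat u)=O(\lambda^{*n})$ for all $n$. So $\hat u$ is a soliton up to $O(\lambda^{*n})$ in $H^1$. By \eqref{mass} and \eqref{mom}, the moments $\int\chi(x-x_0)|u|^2$ and $\int\chi(x-x_0)^2|u|^2$ have second derivatives $0$ and $16E$, up to $O(\lambda^{*n})$. They are $O(|t|)$ and $O(t^2)$ respectively. Hence there are constants $c_1,c_2$ such that
\[
\zeta=x_0+c_1|t|+O(\lambda^{*n}),\qquad\lambda^2=c_2t^2+O(\lambda^{*n}).
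\]
If $c_2\le0$ then $\lambda^{*2}\lesssim\lambda^{*3}$, which is absurd. Put $\ell=\sqrt{c_2}$, $y_0=c_1/\ell$ and $W=\chi S_{x_0,\ell,y_0}$. We have shown that $u=e^{i\theta(t)}W+O(|t|^n)$ in $H^1$ for all $n$. Finally,
\[
\frac d{dt}\int u\bar W=i\int(|u|^4-|W|^4)u\bar W+O(|t|^n)=O(|t|^n),
\]
so $\theta$ may be taken constant. This is the first claim of Proposition~\ref{p:edge}.

\subsection{Existence and uniqueness}

Let $x_0,\ell,y_0$ be arbitrary and $W=\chi S_{x_0,\ell,y_0}$. We first show that there is $n_0$ such that the solutions of $i\eta_t=H_\gamma\eta-f'(W)\eta$ satisfy
\begin{equation}\label{propag}
\|\eta(t)\|_{H^1}\lesssim|t_1|^{-n_0}\|\eta(t_1)\|_{H^1},\qquad t_0\le t\le t_1<0,
\end{equation}
for $t_0$ close to $0$. Put $\mathcal M=\|\eta_x\|^2+t^{-2}\|\eta\|^2$. We use \eqref{quad} with $g=\chi(x)(x-x_0)/t$ and $\omega=(\ell t)^{-2}+g^2/4$. Then $W^\sharp$ is exponentially small, so $|B_t|\lesssim\mathcal M/|t|$.

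Let $G$ be the operator of scaling, translation and multiplication by a phase for which $S_{x_0,\ell,y_0}=GQ$. Let $\mathbf c=((\eta,\chi GZ))_{Z\in\mathcal Z}$. Applying \eqref{coer} to $\eta e^{-\frac i2\int_{x_0}^xg}$ on $e_1\cup e_2$ gives $\mathcal M\lesssim B+Ct^{-2}|\mathbf c|^2$. By \eqref{alg},
\[
\mathbf c_t=(\ell t)^{-2}\mathsf N\mathbf c+O(t^{10}\|\eta\|),
\]
where $\mathsf N$ is a constant matrix with $\mathsf N^4=0$. Therefore
\[
\mathcal M(t)\lesssim t_1^{-8}\mathcal M(t_1)+\int_t^{t_1}\mathcal M(t')\frac{dt'}{|t'|},
\]
and Gronwall's lemma gives \eqref{propag}.

Now write $u=W+\eta$. Then $\eta$ solves the above linear equation with two source terms. The first is the error of $W$, which is $O(|t|^n)$ in $H^1$ for all $n$. The second is nonlinear, and has Lipschitz constant $O(r|t|^{-3})$ on the ball of $H^1$ of radius $r\le1$. By \eqref{propag}, for each $n\ge n_0+4$, Duhamel's formula from $t=0$ defines a contraction of $\{\|\eta(t)\|_{H^1}\le|t|^n\}$ on a short interval. The fixed points for different $n$ agree near $t=0$, so \eqref{interior} holds. Conversely, by \eqref{propag}, any solution satisfying \eqref{interior} is such a fixed point. This completes the proof of Proposition~\ref{p:edge}.

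\section{Modulation and the two regimes}\label{s:mod}

From now on we are in the setting of Section~\ref{s:frame}. In this section we prove Proposition~\ref{p:regimes}. Put $V=\|xu\|^2$, $q=|v(\tau,0)|^2$ and $Y=\frac12\int_\tau^\infty q\,\tau'^{-2}d\tau'$.

By \eqref{banica}, $V'^2\le32VE_0(u)=V(4V''-32E)$. Thus $V'(0^-)=0$, since otherwise $V''\gtrsim1/|t|$ would not be integrable. Then \eqref{pc} and its integrated form read
\begin{equation}\label{exact}
E_0(v)=\frac q{2\tau}-Y\ge0,\qquad\|zv\|^2=8E+8\tau\int_\tau^\infty Y .
\end{equation}

\subsection{Modulation estimates}

Suppose that $\|v\|^2=m$ and that $E_0(v)/\|v_z\|^2$ is small. Lemma~\ref{l:static} and the implicit function theorem in $L^2$ give a decomposition
\[
v=S+\xi,\qquad S=G_pQ,\qquad(\xi,G_pZ)=0\quad\text{for }Z\in\mathcal Z\setminus\{Q\}.
\]
The Jacobian matrix is triangular, with diagonal entries proportional to $m$ or $\sigma$. The parameter $p$ is unique (modulo $2\pi$ in $\theta$) among those with $|b|+|\lambda w|+\|\xi\|$ small. It is continuous for the $L^2$ topology and $C^1$ along a solution. Moreover
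\begin{equation}\label{size}
b^2+(\lambda w)^2+\|\xi\|_\lambda^2\approx\lambda^2E_0(v),\qquad(\xi,S)=-\tfrac12\|\xi\|^2 .
\end{equation}
This applies to our solution for large $\tau$, because $E_0(v)\lesssim\|v_z\|/\tau$ and $\tau\|v_z\|\to\infty$. In particular $\lambda/\tau\to0$.

Let $\xi^\flat=G_p^{-1}\xi$ and $(A_1,\dots,A_5)=(i\Lambda,i\partial_y,y^2,y,1)$. Define
\begin{gather*}
n_1=\lambda(\dot\lambda-\nu),\qquad n_2=\lambda(\dot\zeta-w),\qquad n_3=\tfrac14(\lambda^3\dot\nu-bn_1),\\
n_4=\tfrac12(\lambda^3\dot w-bn_2),\qquad n_5=\lambda^2(\dot\theta-\tfrac14w^2)-1-\tfrac12\lambda wn_2 .
\end{gather*}
A direct computation gives
\begin{gather}
\lambda^2S_\tau-iS=G_p\Big[-b\Lambda Q-\lambda wQ'-\tfrac i4(\lambda w+by)^2Q+i\sum n_kA_kQ\Big],\label{Sdot}\\
i\xi_\tau+\xi_{zz}+\tau^{-1}\delta(S+\xi)+f(S+\xi)-f(S)=\lambda^{-2}G_p\sum n_kA_kQ .\label{xi}
\end{gather}
Differentiating the orthogonality conditions yields, for $T=iy^2Q,\ iyQ,\ \Lambda Q,\ Q',\ \rho$,
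\begin{multline}\label{modeq}
\sum n_k\big(A_k(Q+\xi^\flat),T\big)=\frac\lambda\tau\re\big((Q+\xi^\flat)\bar T\big)(-a)\\
+\big(f(Q+\xi^\flat)-f(Q)-f'(Q)\xi^\flat,T\big)-(\xi^\flat,LT).
\end{multline}
By \eqref{alg} and \eqref{size}, the last term is $-\|\xi\|^2$ for $T=\Lambda Q$ and $0$ otherwise. Put
\[
h=\frac\lambda\tau Q(a)^2,\qquad\mu=\frac\lambda\tau Q(a).
\]
For $\xi^\flat=0$ the system \eqref{modeq} is triangular. Its solution is $n_1^0=n_2^0=0$, $n_5^0=O(\ja^3h)$ and
\[
n_3^0=\frac{\lambda^3\partial_\lambda U}{2\sigma\tau}=\frac h\sigma\Big(a\tanh2a-\frac12\Big),\qquad n_4^0=\frac{\lambda^3\partial_\zeta U}{m\tau}=-\frac{2h}m\tanh2a .
\]
These values give \eqref{model}. In general, with $(d_1,\dots,d_5)=(2,1,1,0,3)$,
\begin{equation}\label{modest}
|n_k-n_k^0|\lesssim\|\xi\|^2+\ja^{d_k}\mu\|\xi^\flat\|_{L^2\cap L^\infty}.
\end{equation}

Since $\lambda q=|Q(a)+\xi^\flat(-a)|^2$, we deduce from \eqref{exact} and \eqref{size} that
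\begin{equation}\label{apriori}
b^2+(\lambda w)^2+\|\xi\|_\lambda^2\lesssim h,\qquad h\sim\lambda^2q/\tau,\qquad\mu\|\xi\|_\lambda=o(h).
\end{equation}
Using $\lambda^2\dot b=4n_3+b^2+2bn_1$, we obtain
\begin{equation}\label{rough}
\begin{gathered}
|n_1|+|n_2|\lesssim\ja^2h,\qquad\lambda^3|\dot w|\lesssim h,\\
\lambda^3\dot\nu=\tfrac4\sigma h\big((1+o(1))|a|+O(1)\big),\qquad\lambda^2\dot b\ge(c|a|-C)h .
\end{gathered}
\end{equation}

\subsection{Sundman's function}

In this subsection a prime denotes $d/dt$. Let $E_\pm=\max(\pm E,0)$ and $r^2=V+8E_-t^2$. Then $(r^2)''=16E_++4|u(0)|^2\ge0$ and $r\to0$, so $r'<0$. Put
\[
J=\tfrac14rr'^2-2E_+r,\qquad K=4r^2(r^2)''-4r^2r'^2-32E_+r^2 .
\]
Expanding and using \eqref{pc}, we find
\begin{equation}\label{sundman}
J'=\frac{r'K}{16r^2},\qquad r\tau q=J+\frac K{16r},\qquad K=32VE_0(u)-V'^2+256E_-E_0(v).
\end{equation}
Here $32VE_0(u)-V'^2=32\|zv\|^2E_0(\tilde v)\ge0$, where $\tilde v=ve^{-i\varrho z^2/4}$ and $\varrho=1/\tau+t^2V'/2V$. So $J$ decreases to a limit $J_\infty\ge0$. In particular $r\lesssim|t|^{2/3}$, whence
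\begin{equation}\label{upper}
\lambda+|\zeta|\lesssim\|zv\|\lesssim\tau^{1/3}.
\end{equation}

\begin{lemma}\label{l:Jpos}
If $J_\infty>0$, then $u$ is of type I and $\|\xi^\flat\|_{L^2\cap L^\infty}=o(\tau^{-1/3})$.
\end{lemma}

\begin{proof}
We have $r\sim c_1|t|^{2/3}$ for some $c_1>0$, and $\varrho\sim1/(3\tau)$. Let $k=K/r$. By \eqref{sundman}, $\int^\infty k\,d\tau/\tau<\infty$ and $E_0(\tilde v)\lesssim k\tau^{-4/3}$. The function $\tilde v$ has the same $\lambda$, $\zeta$ and $\xi^\flat$ as $v$, with $\nu,w$ replaced by $\nu-\varrho\lambda$, $w-\varrho\zeta$. So \eqref{size} gives
\begin{equation}\label{ksmall}
|\nu-\varrho\lambda|+|w-\varrho\zeta|+\lambda^{-1}\|\xi^\flat\|_{L^2\cap L^\infty}\lesssim\sqrt k\,\tau^{-2/3}.
\end{equation}
By \eqref{rough}, the bounded vector $\tau^{-1/3}(\lambda,\zeta)$ satisfies $|\D(\tau^{-1/3}(\lambda,\zeta))|\lesssim\sqrt k+o(1)$.

Take any sequence $\tau_n\to\infty$, and write $\tau=\tau_ns$. Along a subsequence, $\tau^{-1/3}(\lambda,\zeta)$ tends to a constant $(\lambda_*,\zeta_*)$, locally uniformly in $s>0$. Also $k\to0$ and $\tau^{1/3}q\to J_\infty/c_1$ in $L^1_{\rm loc}(ds)$.

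Suppose $\lambda_*=0$. Then $\tau_n^{1/3}b\to0$ in $L^1_{\rm loc}$ by \eqref{ksmall}. Moreover $Q(a)^2\sim\lambda q\to0$ in measure, so $|a|\to\infty$ in measure. But \eqref{rough} gives $\dot b\ge(c|a|-C)q/\tau$. Testing this against a nonnegative bump function contradicts Fatou's lemma.

Hence $\lambda_*>0$. Then $a\to a_*=\zeta_*/\lambda_*$ and $\tau^{1/3}q$ converge locally uniformly, and so $k\to0$ locally uniformly. By \eqref{modest} and \eqref{ksmall} we may pass to the limit in the equations: $s^{1/3}(\lambda_*,\zeta_*)$ solves \eqref{model}. This forces $m\zeta\partial_\lambda U=\sigma\lambda\partial_\zeta U$, that is,
\[
a_*/2=(a_*^2+\pi^2/16)\tanh2a_* .
\]
For $a>0$ we have $\tanh2a\ge2a/(1+2a)$ and $4a^2+\pi^2/4>1+2a$. Thus $a_*=0$, and then $\lambda_*=c_*$. Since the sequence was arbitrary, $\tau^{-1/3}(\lambda,\zeta)\to(c_*,0)$ and $k\to0$. We conclude with \eqref{ksmall}.
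\end{proof}

\subsection{The case $J_\infty=0$}

Now $\|zv\|=o(\tau^{1/3})$. So $\lambda=o(\tau^{1/3})$, and $Y=o(\tau^{-4/3})$ by \eqref{exact}. Fix a large number $A$, and call \emph{excursion} an interval of large times on which $|a|\ge A$. On an excursion, \eqref{rough} gives
\begin{equation}\label{exc}
\lambda^2\dot b\gtrsim|a|h,\qquad\dot\nu\approx\frac{|a|q}{\tau\lambda},\qquad|\dot w|\lesssim\frac{\dot\nu}{|a|},
\end{equation}
with constants independent of $A$. Since $|a|\le\log(1/|b|)$ and $b\to0$,
\begin{equation}\label{kin}
\int\ja(|n_1|+|n_2|)\lambda^{-2}d\tau\lesssim\int\log^2(1/|b|)\,\dot b\,d\tau=o(1).
\end{equation}
We have $\dot\lambda/\lambda=\nu/\lambda+n_1/\lambda^2$, and $\nu$ is increasing. So, up to a factor $1+o(1)$, the function $\lambda$ first decreases and then increases on an excursion, one of the two phases being possibly absent.

\begin{lemma}\label{l:escape}
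If $J_\infty=0$, then $|a|>A$ for all large $\tau$.
\end{lemma}

\begin{proof}
Consider an excursion $[\tau',\tau'']$ with $|a|=A$ at both ends. Let $\lambda_*=\max(\lambda(\tau'),\lambda(\tau''))$. Then $\lambda\lesssim\lambda_*$ and $\int|\nu|\lesssim\lambda_*$. Let $q_*$ be the minimum of $q/\tau$ on the excursion; by \eqref{exact}, $q_*\ge2Y(\tau'')$. Since $\dot\nu\gtrsim q_*/\lambda_*$, we have $\int|\nu|\gtrsim q_*(\tau''-\tau')^2/\lambda_*$. Therefore
\begin{equation}\label{duration}
\tau''-\tau'\lesssim\lambda_*q_*^{-1/2}\lesssim\lambda_*Y(\tau'')^{-1/2}.
\end{equation}
Where the minimum is attained, $\nu^2+w^2\lesssim q_*$ by \eqref{apriori}. So \eqref{exc} gives $|w|\lesssim q_*^{1/2}+|\nu|$ on the whole excursion. With \eqref{kin} and \eqref{duration}, this yields
\[
A|\lambda(\tau'')-\lambda(\tau')|=|\zeta(\tau'')-\zeta(\tau')|\lesssim\lambda_* .
\]
For $A$ large, we conclude that $\lambda(\tau')\approx\lambda(\tau'')$.

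From now on $A$ is fixed. Let $\tau_0$ be a large time with $|a(\tau_0)|\le A$, and let $\lambda_0=\lambda(\tau_0)$. While $|a|\le A+1$, we have $|\dot a|+|\dot\lambda|/\lambda\lesssim\lambda^{-3/2}\tau^{-1/2}$. Hence $\lambda\approx\lambda_0$ and $q\approx1/\lambda_0$ during a time $T_0=c\lambda_0^{3/2}\tau_0^{1/2}=o(\tau_0)$. It follows that
\begin{equation}\label{burst}
Y(\tau_0)-Y(\tau_0+T_0)\gtrsim\lambda_0^{1/2}\tau_0^{-3/2}.
\end{equation}

Suppose the lemma is false. Then there is a first time $\tau_1\ge\tau_0+T_0$ with $|a(\tau_1)|\le A$. Either $\tau_1=\tau_0+T_0$, or $\tau_1$ ends an excursion which began in $[\tau_0,\tau_0+T_0]$. In both cases $\lambda(\tau_1)\approx\lambda_0$. By \eqref{burst} at $\tau_1$, we have $Y(\tau_1)\gtrsim\lambda_0^{1/2}\tau_1^{-3/2}$. Then \eqref{duration} gives $\tau_1-\tau_0\lesssim(\lambda_0\tau_1)^{3/4}=o(\tau_1)$. Consequently
\[
\tau_0^{-2}-\tau_1^{-2}\lesssim\lambda_0^{3/4}\tau_0^{-9/4}\lesssim\big(Y(\tau_0)-Y(\tau_1)\big)^{3/2}.
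\]
Iterating, we get times $\tau_n$ which tend to infinity, because $\lambda$ is locally bounded below. Summing gives $\tau_0^{-2}\lesssim Y(\tau_0)^{3/2}$. This contradicts $Y=o(\tau^{-4/3})$.
\end{proof}

\begin{proof}[End of the proof of Proposition~\ref{p:regimes}]
Let $J_\infty=0$. After a reflection, $a>A$ for large $\tau$. Since $b$ increases to $0$, we have $\nu<0$. By \eqref{kin}, $\lambda$ converges and $\nu$ increases to $0$. By \eqref{exc}, $w$ converges, and its limit is $0$ by \eqref{upper}. Hence $|w(\tau)|\lesssim|\nu(\tau)|/\inf_{[\tau,\infty)}a$. So $\zeta$ has a limit $\zeta_\infty$, with $|\zeta-\zeta_\infty|\lesssim\lambda$, and $\zeta_\infty>0$ because $\zeta>A\lambda$. If $\lim\lambda>0$, then $\dot\nu\gtrsim1/\tau$, which is impossible. Thus $\lambda\to0$ and $a\to\infty$.

Put $\alpha=(w-a\nu)/\lambda\sim a|\nu|/\lambda$. Then $\dot a=\alpha+\lambda^{-2}(n_2-an_1)$, and the last term is integrable by \eqref{kin}. By \eqref{apriori} and \eqref{rough},
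\[
\dot\alpha\sim-\frac{4a^2h}{\sigma\lambda^4}\sim-\frac{C_0a^5e^{-2a}}\tau,\qquad\alpha^2\lesssim\frac{a^5e^{-2a}}\tau .
\]
So there is a function $y=\log(2C_0\tau a^5e^{-2a})+o(1)$ with $\D y=1-(2-5/a)\tau\alpha$, and it satisfies
\[
\D^2y=\D y-1+(1+o(1))e^y,\qquad0<1-\D y\lesssim e^{y/2}.
\]
Fix $\epsilon>0$ and consider large times. If $y\ge\epsilon$ and $\D y\ge0$ at some time, then $\D y$ eventually exceeds $1$. If $y\le-\epsilon$ and $\D y\le0$ at some time, then $y\to-\infty$ with $\D y\le0$. Both are excluded by the two inequalities above. So $|y|$ decreases whenever $|y|\ge\epsilon$, and $y$, $\D y$ are bounded. If $|y|$ stayed above $\epsilon$, then $y$ would have a limit $y_\infty\ne0$, and $\D y$ would tend to $1-e^{y_\infty}\neq0$, which is absurd. Hence $y\to0$, and then $\D y\to0$.

These are the first two limits in \eqref{typeII}. The bounds on $w$ and $\zeta$ in \eqref{typeII} follow from $|w|\lesssim|\nu|/a$ and \eqref{rough}. Since the model orbit also satisfies \eqref{typeII}, we get $\X\to0$.

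Finally $q\approx\tau^{-1}\log^{-4}\tau$. By \eqref{exact}, $\|zv\|^2\to8E$ and $E_0(v)^{1/2}$ is integrable. By \eqref{mass} and \eqref{banica}, $|\frac d{d\tau}\|(|z|-R)_+v\||\lesssim E_0(v)^{1/2}$ uniformly in $R$. So $z^2|v|^2$ is tight, and $\|zv\|^2\to m\zeta_\infty^2$.
\end{proof}

\section{Uniform estimates}\label{s:est}

Fix a model orbit and put $\eps=\lambda^2/\tau$. A $C^1$ path $p(\tau)$ is \emph{admissible} if $|\X|+\ja^2\eps^{-1}|n|=o(1)$. Along such a path $\ja|b|\lesssim\eps$ and $\lambda w=o(\eps)$. Moreover
\begin{equation}\label{scales}
\begin{aligned}
&\text{type I:}&&\eps\approx\tau^{-1/3},\quad h\approx\mu\approx\eps^2;\\
&\text{type II:}&&\eps\approx\tau^{-1}a^{-2},\quad h\approx\eps^2a^{-2},\quad\mu^2\approx\eps^3a^{-1}.
\end{aligned}
\end{equation}
By Section~\ref{s:mod}, a solution of type I or II has admissible parameters, and it satisfies $\|\xi\|_\lambda\lesssim\eps$ and $\|\xi^\flat\|_{L^2\cap L^\infty}=o(\eps)$.

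\subsection{Energy--virial estimate}

Let $p$ be admissible and $S=G_pQ$. Consider the equation
\begin{equation}\label{lin}
i\eta_\tau+\eta_{zz}+\tau^{-1}(\eta(0)+c)\delta+f'(S)\eta=\lambda^{-2}\Big(G_p\sum\beta_kA_kQ+\mathcal R\Big),
\end{equation}
with $c(\tau)\in\mathbb C$ and $\beta(\tau)\in\R^5$. Set
\[
\mathfrak m=\eps\lambda^{-1/2}\big(|c|+\tau|\dot c-i\lambda^{-2}c|\big),\quad\varpi=\max_{Z\in\mathcal Z}|(\eta,G_pZ)|,\quad\mathfrak e=\Big|\im\Big(\bar c\sum\beta_k(G_pA_kQ)(0)\Big)\Big| .
\]
In our applications $\eta$ is a combination of solutions and smooth functions. Approximating these solutions by regular ones, with $p$ fixed, only changes $\mathcal R$. This justifies the computations below.

\begin{lemma}\label{l:lin}
Let $\mathcal T\ge0$ satisfy $\mathcal T(\tau')\lesssim(\tau/\tau')^{1/4}\mathcal T(\tau)$ for $\tau'\ge\tau$. Assume that, for $\tau<\tau_1$,
\[
\mathfrak m+\varpi+|\beta|+\eps^{-1}\|\mathcal R\|_\lambda\lesssim\mathcal T+o(1)\|\eta\|_\lambda,\qquad\eps^{-1}|\beta|\varpi+\mathfrak e\lesssim\mathcal T^2+o(1)\|\eta\|_\lambda^2 .
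\]
Assume also that $\eta(\tau_1)=0$, or that $\tau_1=\infty$ and $\|\eta\|_\lambda=O(\tau^{-1/4})$. Then $\|\eta\|_\lambda\lesssim\mathcal T$ for large $\tau<\tau_1$, uniformly in $\tau_1$.
\end{lemma}

\begin{proof}
We use \eqref{quad} with $W=S$, $\gamma=-1/\tau$ and $\omega=\lambda^{-2}$. For type II we take $g=0$. For type I we take $g=\frac13\tau^{-1/2}g_0(z\tau^{-1/2})$. Here $g_0$ is smooth and odd, $g_0(y)=y$ on $[-1,1]$, and $0\le g_0'\le1$ has compact support. Put
\[
F=\lambda^2B-\eps\re(\bar c\,\eta(0)).
\]
Since $\lambda\|g\|_{L^\infty}\to0$, \eqref{coer} gives
\begin{equation}\label{Fcoer}
c_0\|\eta\|_\lambda^2-C(\mathfrak m^2+\varpi^2)\le F\le C(\|\eta\|_\lambda^2+\mathfrak m^2)
\end{equation}
for some $c_0>0$.

First suppose that $c$, $\beta$ and $\mathcal R$ vanish. By \eqref{Sdot}, $\lambda^{1/2}\|S^\sharp\|_{L^\infty}=o(1/\tau)$; for type I, the terms in $g$ cancel $-b\Lambda Q$ because $b\sim\eps/3$. The terms in $\omega$ cancel in $(\lambda^2B)_\tau$. So \eqref{quad} gives
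\[
\dot F=\lambda^2\int\Big(\frac{\dot\lambda}\lambda-g_z\Big)(|\eta_z|^2-2\mathcal Q)+o(1/\tau)\|\eta\|_\lambda^2\ge-o(1/\tau)\|\eta\|_\lambda^2 .
\]
Indeed, for type II we have $\dot\lambda/\lambda=o(1/\tau)$. For type I we have $\dot\lambda/\lambda\sim1/(3\tau)$ and $g_z\le1/(3\tau)$, with equality on $\{|z|\le\tau^{1/2}\}$, outside which $S$ is exponentially small.

We now add the sources. Let $\mathcal H=H_{-1/\tau}-f'(S)$ and $\mathcal B=i(g\partial_z+\frac12g_z)+\lambda^{-2}$. The gradient of $F$ is $\lambda^2(\mathcal H\eta-\tau^{-1}c\delta)+\lambda^2\mathcal B\eta$. The first part is $\lambda^2$ times the Hamiltonian term of \eqref{lin}. So $c$ contributes to $\dot F$ only through $\mathcal B$ and the explicit time dependence of $F$. This contribution is
\[
-\eps\re\big(\overline{(\dot c-i\lambda^{-2}c)}\,\eta(0)\big)+O(\eps|c||\eta(0)|/\tau)=O(\mathfrak m\|\eta\|_\lambda/\tau).
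\]
The term $\mathcal R$ contributes $O(\lambda^{-2}(\|\eta\|_\lambda+\mathfrak m)\|\mathcal R\|_\lambda)$. For the terms in $\beta$, we have
\[
\lambda^2(\mathcal H+\mathcal B)G_p(iA_kQ)=G_pL(iA_kQ)+O(\eps)
\]
in the norm dual to $\|\cdot\|_\lambda$, and $L(iA_kQ)$ lies in the span of $\mathcal Z$. So they contribute $O(\lambda^{-2}|\beta|(\varpi+\eps\|\eta\|_\lambda)+\mathfrak e/\tau)$.

Since $\lambda^{-2}=1/(\eps\tau)$, the hypotheses give $-\D F\le\epsilon\|\eta\|_\lambda^2+C_\epsilon\mathcal T^2$ for any $\epsilon>0$ and large $\tau$. Put $\mathcal J=\int_\tau^{\tau_1}\|\eta\|_\lambda^2\,d\tau'/\tau'$. Integrating and using \eqref{Fcoer}, with $\epsilon$ small, we get $\|\eta\|_\lambda^2\le\frac14\mathcal J+C\mathcal T^2$. Hence $-\D(\tau^{1/4}\mathcal J)\le C\tau^{1/4}\mathcal T^2$. As $\tau^{1/4}\mathcal J$ vanishes at $\tau_1$, we obtain $\mathcal J\lesssim\mathcal T^2$, and the lemma follows.
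\end{proof}

In Appendix~\ref{s:ode}, the system \eqref{model} is written as $\D\X=\A(\tau)\X+\mathcal N(\tau,\X)$, where $\A(\tau)\to\A$ and $\mathcal N$ vanishes to second order at $\X=0$.

\begin{lemma}\label{l:one}
A solution of type I or II satisfies $\|\xi\|_\lambda\lesssim\mu$ and
\begin{equation}\label{Xeq}
\D\X=\A(\tau)\X+\mathcal N(\tau,\X)+O(\ja^4\mu^2\eps^{-2}).
\end{equation}
The error is $O(\tau^{-2/3})$ for type I and $O(\tau^{-7/8})$ for type II. The same holds on $[\tau_0,\tau_1]$, uniformly in $\tau_1$, for a solution with $\|v\|^2=m$, admissible parameters, $\|\xi\|_\lambda=o(\eps)$ and $\xi(\tau_1)=0$.
\end{lemma}

\begin{proof}
By \eqref{xi}, $\eta=\xi$ solves \eqref{lin} with $c=S(0)$, $\beta=n$ and $\|\mathcal R\|_\lambda\lesssim\|\xi^\flat\|_{L^\infty}\|\xi\|_\lambda=o(\eps)\|\xi\|_\lambda$. We have $\mathfrak m\lesssim\mu$ by \eqref{Sdot}, $\varpi=\frac12\|\xi\|^2$, and $|n|\lesssim\mu+\|\xi\|^2$. Since $\bar c\,(G_pA_kQ)(0)$ is real for $k\ge3$, \eqref{modest} gives
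\[
\mathfrak e\lesssim\ja h\eps^{-1}(|n_1|+|n_2|)=o(1)(\|\xi\|_\lambda^2+\mu^2).
\]
So Lemma~\ref{l:lin} applies with $\mathcal T=\mu$. Then $|n-n^0|\lesssim\ja^3\mu^2$, which gives \eqref{Xeq}.
\end{proof}

\subsection{Difference of two solutions}

Let $v_1,v_2$ be solutions attached to the same model orbit. Brackets denote differences, as in $[\lambda]=\lambda_2-\lambda_1$, and quantities without an index refer to $v_1$. A star denotes the supremum of the modulus over $[\tau,\infty)$. Put
\[
\vartheta=-[\theta],\qquad\eta=e^{i\vartheta}\xi_2-\xi_1,\qquad\Delta=\lambda^{-1}\big(|[\lambda]|+|[\zeta]|+\tau|[\nu]|+\tau|[w]|\big)\lesssim\ja^{-1/2}|[\X]| .
\]

\begin{lemma}\label{l:diff}
We have $\|\eta\|_\lambda\lesssim\eps^{-1}\mu\Delta^*$. For type I,
\begin{equation}\label{diffI}
\D[\X]=\A[\X]+O(\tau^{-1/3}[\X]^*).
\end{equation}
For both types, if $[\X]=O(\tau^{-3/4})$, then $v_1$ and $v_2$ differ by a constant phase.
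\end{lemma}

\begin{proof}
\emph{Step 1: the remainders.} Let $\tilde G=e^{i\vartheta}G_{p_2}$. Then $\|(\tilde G-G_p)Z\|_\lambda\lesssim\Delta$ for each fixed smooth, exponentially decaying $Z$. Write each term of \eqref{modeq} which involves $\xi^\flat$ as a pairing of $\xi$ with $G_pZ$ for such a $Z$; for instance, the linear vertex term is $\eps\re(\xi(0)\overline{G_pT(0)})$. Subtracting the two systems and using $\|\xi_i\|_\lambda\lesssim\mu$, we get
\begin{align}
|[n_k]-[n_k^0]|&\lesssim\ja^{d_k}\mu\|\eta\|_\lambda+\ja^4\mu^2\Delta,\label{dn}\\
[n_3]-[n_3^0]&=-\frac\eps\sigma\re\big(\eta(0)\overline{G_p\Lambda Q(0)}\big)+O(\mu\|\eta\|_\lambda+\ja^4\mu^2\Delta).\label{dn3}
\end{align}
In particular $|[n]|\lesssim\mu\Delta+\ja^3\mu\|\eta\|_\lambda$.

By \eqref{xi}, $\eta$ solves \eqref{lin} with $c=(\tilde GQ-S)(0)$, $\beta=[n]$ and
\begin{multline*}
\mathcal R=-\lambda^2\dot\vartheta e^{i\vartheta}\xi_2+\sum n_{k,2}\big(\lambda^2\lambda_2^{-2}\tilde G-G_p\big)A_kQ\\
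-\lambda^2\big(e^{i\vartheta}(f(v_2)-f(S_2))-f(v_1)+f(S)-f'(S)\eta\big).
\end{multline*}
Since $\lambda^2|\dot\vartheta|\lesssim\Delta+|[n]|$ and $|n_{k,2}|\lesssim\mu$, we have $\|\mathcal R\|_\lambda\lesssim\mu(\Delta+\|\eta\|_\lambda)$. The orthogonality conditions and \eqref{size} give the same bound for $\varpi$. Next, $|c|\lesssim\lambda^{-1/2}Q(a)\ja\Delta$, and \eqref{Sdot} gives
\[
\mathfrak m\lesssim\ja^2\mu(\Delta+\eps^{-1}|[n]|),\qquad\mathfrak e\lesssim\ja^3h\eps^{-1}\Delta|[n]|\lesssim\eps^{-1}\mu\Delta|[n]| .
\]
By \eqref{scales}, Lemma~\ref{l:lin} applies with $\mathcal T=\eps^{-1}\mu\Delta^*$. This proves the first claim.

\emph{Step 2: the parameters.} We insert \eqref{dn} in the equations for $[\X]$. For type I all the resulting errors are $O(\eps^{-2}\mu\mathcal T)=O(\eps\Delta^*)$. Since $\X_i=O(\tau^{-1/2})$ by Lemma~\ref{l:ode}, this proves \eqref{diffI}.

For type II, the errors in the first and third equations are $O(a^3\eps^{-1}\mu\mathcal T)$, and that in the fourth is $O(a^{1/2}\eps^{-2}\mu\mathcal T)$. In the second equation we use \eqref{dn3}, whose remainder contributes $O(a\eps^{-2}\mu\mathcal T)$. By \eqref{scales}, all these are $O(\Delta^*)=o([\X]^*)$. The explicit term of \eqref{dn3} contributes
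\[
\Gamma\re\big(\lambda^{1/2}e^{-i\theta}\eta(0)\big)+o([\X]^*),
\]
where $\Gamma$ is a constant multiple of $\langle\bar a\rangle\tau\Lambda Q(a)/(\bar\lambda\lambda^2)$. In particular $|\Gamma|+|\D\Gamma|\lesssim a^2\mu\eps^{-2}$.

This term is not small, but it oscillates. Let $\Xi=\frac12\lambda^{-1/2}e^{i\theta-|z|/\lambda}$, so that $-\lambda^2\Xi_{zz}+\Xi=\lambda^{1/2}e^{i\theta}\delta$, and let $\Theta=(\eta,i\Xi)$. By \eqref{lin},
\[
\eps\D\Theta=-\re\big(\lambda^{1/2}e^{-i\theta}\eta(0)\big)+O\big((a\eps+Q(a))\|\eta\|_\lambda+\mathfrak m+|\beta|+\|\mathcal R\|_\lambda\big).
\]
The error here is $O(\tau^{-1/4}\mathcal T)$. Moreover $(|\Gamma\eps|+|\D(\Gamma\eps)|)|\Theta|=o([\X]^*)$. So the vector $\tilde\X=[\X]+(0,\Gamma\eps\Theta,0,0)$ satisfies
\[
\tilde\X=[\X]+o([\X]^*),\qquad\D\tilde\X=\A\tilde\X+o([\X]^*).
\]
For type I this holds with $\tilde\X=[\X]$.

If $[\X]=O(\tau^{-3/4})$, then \eqref{back} gives $\sup_{\tau\ge\tau_0}\tau^{3/4}|[\X]|\le\frac12\sup_{\tau\ge\tau_0}\tau^{3/4}|[\X]|$ for large $\tau_0$. Hence $[\X]=0$ and $\eta=0$ on $[\tau_0,\infty)$. Thus $v_1(\tau_0)=e^{i\vartheta(\tau_0)}v_2(\tau_0)$, and we conclude by uniqueness in the Cauchy problem.
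\end{proof}

\section{Uniqueness and construction}\label{s:unique}

\begin{proof}[Proof of Proposition~\ref{p:I}]
We first show that $\|z\xi\|\to0$ for a solution of type I. Let $\phi=R^2\Phi(z/R)$ with $R=R_0+\tau^{1/2}$, and let $M=\int\phi_zj(v)$. On the support of $\phi$ the function $S$ is exponentially small. So, by Lemma~\ref{l:one}, $v$ and $v_z$ are $O(\tau^{-2/3})$ and $O(\tau^{-1})$ in $L^2$ there.

Since $\phi_{zz}\ge0$, $|\phi_{z\tau}|\lesssim\dot R$ and $|\phi_{zzzz}|\lesssim R^{-2}$, \eqref{mom} gives $\dot M\ge-C\tau^{-13/6}$. By \eqref{upper}, $M\to0$. Hence $M\le C\tau^{-7/6}$. As $\phi_\tau\le0$, \eqref{mass} gives
\[
\int\phi|v|^2(\tau)\le\int\phi|v|^2(\tau_0)+C\tau_0^{-1/6},\qquad\tau\ge\tau_0,
\]
with $C$ independent of $R_0$. The right-hand side is small if we take first $\tau_0$ and then $R_0$ large. Since $\|z\xi\|^2\lesssim\int\phi|v|^2+R^2\|\xi\|^2+o(1)$, the claim follows.

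By the orthogonality conditions and $\X=O(\tau^{-1/2})$, we deduce that
\begin{equation}\label{var}
\|zv\|^2=\sigma\lambda^2+\zeta^2(m-\|\xi\|^2)+\|z\xi\|^2=\sigma\lambda^2+o(1).
\end{equation}

Now take two solutions of type I. The error in \eqref{diffI} is $O(\tau^{-5/6})$. The only eigenvalue of $\A$ with negative real part is $-2/3$. Therefore, for some $\kappa\in\R$,
\[
[\X]=\kappa\tau^{-2/3}(1,-\tfrac13,0,0)+O(\tau^{-5/6}).
\]
Then $\|\eta\|_\lambda=O(\tau^{-1})$, and
\[
[q]=[U]+O(\tau^{-4/3})=-\sqrt3\,\kappa/(c_*\tau)+o(1/\tau).
\]
Inserting this and \eqref{var} in the second identity of \eqref{exact} and letting $\tau\to\infty$, we obtain
\[
2\sigma c_*^2\kappa=8[E]-2\sqrt3\,\kappa/c_* .
\]
If $[E]=0$, then $\kappa=0$, and Lemma~\ref{l:diff} concludes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:II}]
Lemmas~\ref{l:one} and~\ref{l:ode} give $\kappa$. By Lemma~\ref{l:diff}, it determines the solution up to a phase. It remains to construct a solution for a given $\kappa$.

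Let $\tau_n\to\infty$. Let $v_n$ be the solution with $v_n(\tau_n)=G_{p_n}Q$, where $p_n$ is such that $\X(\tau_n)=\kappa\Om(\tau_n)$. We run it backward in time as long as
\begin{equation}\label{boot}
\|\xi\|_\lambda\le\tau^{-5/4},\qquad|\X-\kappa\Om|\le\tau^{-3/4}.
\end{equation}
Under \eqref{boot} the parameters are admissible by \eqref{modest}, and $\mathcal N=O(\tau^{-1})$. Lemma~\ref{l:one} and \eqref{back} then give
\[
\|\xi\|_\lambda\lesssim\mu\lesssim\tau^{-3/2},\qquad|\X-\kappa\Om|\lesssim\tau^{-7/8},
\]
uniformly in $n$. These bounds improve \eqref{boot} for large $\tau$. So \eqref{boot} holds on $[\tau_0,\tau_n]$, with $\tau_0$ independent of $n$.

By \eqref{size}, $E_0(v_n)^{1/2}\lesssim\tau^{-1}\log^{-2}\tau$. By \eqref{banica}, $\|zv_n\|$ is therefore uniformly bounded on $[\tau_0,\tau_n]$. So the corresponding solutions $u_n$ of \eqref{nls} are bounded in $H^1$ on compact subintervals of $[t_0,0)$, where $t_0=-1/\tau_0$, and a subsequence of $u_n(t_0)$ converges in $L^2$. Let $u$ be the solution whose data at $t_0$ is the limit.

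For solutions bounded in $H^1$, Gronwall's lemma propagates convergence in $L^2$. Thus $u_n(t)\to u(t)$ in $L^2$ and weakly in $H^1$ as long as $u$ exists. By the blow-up alternative, $u$ exists on $[t_0,0)$. It has $\|u\|^2=m$, and \eqref{boot} passes to the limit. So $u$ blows up at the vertex at $t=0$, it is of type II, and its parameter is $\kappa$.
\end{proof}

\appendix

\section{Dynamical systems}\label{s:ode}

\begin{lemma}\label{l:orbit}
For each $\zeta_\infty>0$, the system \eqref{model} has a solution satisfying \eqref{typeII}.
\end{lemma}

\begin{proof}
Let $a_0(\tau)\to\infty$ solve $C_0\tau a_0^5e^{-2a_0}=\frac12$, and let $\lambda_0=\zeta_\infty/a_0$. We look for $\lambda=\lambda_0(1+x_1/a_0)$ and $\zeta=\zeta_\infty+\lambda_0x_2$, so that $a=a_0+x_2-x_1+O(1/a_0)$. Since $Q(a)^2=2\sqrt3e^{-2a}(1+O(e^{-4a}))$, it suffices to solve
\begin{gather*}
(\D^2-\D-1)x_1=\tfrac12\big(e^{2(x_1-x_2)}-1\big)-x_1+O(1/a_0),\\
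x_2=\frac2{m\lambda_0}\int_\tau^\infty(\tau'-\tau)\,\partial_\zeta U\,\frac{d\tau'}{\tau'}=O(1/a_0).
\end{gather*}
The terms $O(1/a_0)$ also have Lipschitz constants $O(1/a_0)$ with respect to $(x_1,\D x_1,x_2)$, in the supremum norm on $[\tau,\infty)$. The operator $\D^2-\D-1$ has a right inverse given by convolution in $\log\tau$ with an exponentially decaying kernel. For large $\tau_0$ we thus get a contraction of the set
\[
\{|x_1|+|\D x_1|\le a_0^{-1/2},\ |x_2|\le a_0^{-3/4}\text{ on }[\tau_0,\infty)\}
\]
in the corresponding weighted norm. Its fixed point satisfies \eqref{typeII}.
\end{proof}

Near a model orbit, \eqref{model} reads $\D\X=\A(\tau)\X+\mathcal N(\tau,\X)$, with $|\mathcal N|\lesssim|\X|^2$ and $|\partial_\X\mathcal N|\lesssim|\X|$. For type I the matrix is constant:
\[
\A=\operatorname{diag}\left(\begin{pmatrix}0&1\\4/9&1\end{pmatrix},\begin{pmatrix}0&1\\-\pi^2/18&1\end{pmatrix}\right)-\tfrac13\mathrm{Id}.
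\]
Its eigenvalues are $1$, $-2/3$, and a pair with real part $1/6$. For type II we have $2\tau\partial_\lambda^2U/\sigma\to1$, $\tau\partial_\lambda\partial_\zeta U=O(a^{-1})$ and $\tau\partial_\zeta^2U=O(a^{-2})$. Hence
\[
\A(\tau)\to\A=\operatorname{diag}\left(\begin{pmatrix}0&1\\1&1\end{pmatrix},\begin{pmatrix}0&1\\0&1\end{pmatrix}\right),
\]
with eigenvalues $(1\pm\sqrt5)/2$, $0$ and $1$.

In both cases all eigenvalues have real part at least $-2/3$. Let $\alpha\in\{3/4,7/8\}$ and $\D\X=\A\X+\mathbf F$. If $\X(\tau_1)=0$, or if $\tau_1=\infty$ and $\X=O(\tau^{-3/4})$, then integration from $\tau_1$ gives
\begin{equation}\label{back}
\sup_{\tau_0\le\tau<\tau_1}\tau^\alpha|\X|\lesssim\sup_{\tau_0\le\tau<\tau_1}\tau^\alpha|\mathbf F| .
\end{equation}
For large $\tau_0$ the same holds with $\A(\tau)$ in place of $\A$, by absorption.

\begin{lemma}\label{l:ode}
Let $\X\to0$ solve \eqref{Xeq}. For type I, $\X=O(\tau^{-1/2})$. For type II, the solutions of $\D\Om=\A(\tau)\Om$ which are $O(\tau^{-1/2})$ form a line. A generator $\Om$ of this line is not $O(\tau^{-3/4})$, and $\X=\kappa\Om+O(\tau^{-7/8})$ for a unique $\kappa\in\R$.
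\end{lemma}

\begin{proof}
For type II, $\zeta-\bar\zeta$ and $w-\bar w$ tend to $0$. The variation of $\partial_\zeta U/\tau$ from the model orbit is $O(\lambda a^{-2}\tau^{-2}|\X|)$. Integrating the last two equations from infinity therefore gives
\[
|X_3|+|X_4|\lesssim a^{-1/2}\X^*+\tau^{-7/8}.
\]
The components $(X_1,X_2)$ solve a hyperbolic system with constant coefficients and source $o(\X^*)+O(\tau^{-2/3})$. Its stable eigenvalue is less than $-3/5$. For type I the same is true of the whole vector $\X$. In both cases, for $T\ge1$,
\[
\X^*(T\tau)\le\big(CT^{-3/5}+o(1)\big)\X^*(\tau)+C\tau^{-2/3}.
\]
Fixing $T$ large and iterating gives $\X=O(\tau^{-1/2})$.

We use the roughness of exponential dichotomies \cite[Lecture~4]{Co} in the following form. If $\A(\tau)\to\A$ and no eigenvalue of $\A$ has real part $-\alpha$, then the solutions of $\D\Om=\A(\tau)\Om$ which are $O(\tau^{-\alpha})$ form a space whose dimension is the number of eigenvalues with real part less than $-\alpha$. For type II this dimension is $1$ for $\alpha=1/2$ and $0$ for $\alpha=3/4$.

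Finally $\mathcal N=O(\tau^{-1})$, so $\X$ solves the linear system with a source which is $O(\tau^{-7/8})$. By \eqref{back} and a contraction, this system has a solution which is $O(\tau^{-7/8})$. Its difference with $\X$ is a multiple of $\Om$.
\end{proof}

\end{document}
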